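# Existential Semënov Arithmetic with Regular Predicates, by Pumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draghici, Haase and Manea showed that the existential theory of $\langle\mathbb N,+,2^x\rangle$, extended with arbitrary regular predicates over tuples of binary strings, is decidable in EXPSPACE. We give a short and elementary proof of this theorem. It works with a single finite automaton, and consists of one step that inserts loops into a run and one that deletes them. The same proof yields a PSPACE upper bound, which matches the known lower bound. As an application, we obtain PSPACE-completeness of a class of string constraints with lengths and string-to-number conversion.

## 1 Introduction

The subject of this paper is *Semënov arithmetic*, the first-order theory of $\langle\mathbb N,0,1,+,2^x\rangle$, and its extension with regular predicates. Semënov arithmetic is decidable [9] and admits quantifier elimination [4]. Its existential fragment was placed in NEXP by Benedikt, Chistikov and Mansutti [1]. Chistikov, Mansutti and Starchak [5] improved this to NP, even in the presence of the Büchi predicate $V_2$.

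Allowing every predicate that a finite automaton can recognise on binary expansions gives *generalised Semënov arithmetic*. Its full theory is undecidable, and its existential fragment is PSPACE-hard. Draghici, Haase and Manea [6] proved that this fragment is decidable in EXPSPACE, through a reduction to a restricted class of affine vector addition systems with states. Starchak [10] later gave a quantifier-elimination procedure for regular integer linear-exponential programming, a closely related problem, again with an EXPSPACE bound. To our knowledge, no better bound was known. The obstacle is that a formula can force its solutions to be towers of exponentials, so they cannot be guessed digit by digit.

We prove the theorem of [6] by pumping in an ordinary finite automaton. A formula becomes an automaton together with one side condition: certain blocks of the input word must have lengths equal to numbers that the word itself encodes. A certificate is an accepting run whose blocks may be too short, provided each such block contains a loop that can make up the deficit. Inserting loops turns a certificate into a solution, and deleting loops turns a solution into a certificate of exponential length. No counter systems or elimination procedures are involved. The only result that the upper bound takes from the literature is Savitch's theorem.

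Several ideas come from earlier work. Ordering the exponents and separating small gaps from large ones is familiar from quantifier elimination [1, 4, 5]. Certificates that record residues modulo loop lengths, and are completed by pumping, are due to [6]. There, loops are sought in an abstract state space that already stores the residues for other loops, so that the moduli become doubly exponential. Here every pumped loop is a short loop of the original automaton, and its effect on the other exponents is given by one closed formula. This removes the need for an abstract state space and keeps the moduli singly exponential, which is why we obtain PSPACE. The NP procedure of [5] also has to control the growth of iterated moduli, which it does by means of Euler's totient function.

## 2 Preliminaries

### 2.1 Basic notation

We write $[a,b)$ for $\{a,\dots,b-1\}$, and $\mathrm{odd}(m)$ for the largest odd divisor of $m\ge1$. Automata are non-deterministic. In a run
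$$q_0\xrightarrow{w_0}q_1\xrightarrow{w_1}\cdots\xrightarrow{w_{n-1}}q_n$$
of length $n$, the letter $w_c$ is at *position* $c$. A *loop* is a non-empty interval $[a,b)$ of positions with $q_a=q_b$. Deleting or repeating a loop of an accepting run gives an accepting run. If the automaton has $N$ states, then any $N$ consecutive positions contain a loop.

### 2.2 Words and numbers

A word $w_0\cdots w_{n-1}$ over $\{0,1\}^k$ encodes the tuple $\sum_c2^cw_c\in\mathbb N^k$, so our automata read the least significant digit first. The $k$ components of a word are its *tracks*. We name tracks after variables, and use the same name for a track and for the number it encodes.

### 2.3 Generalised Semënov arithmetic

Following [6], variables range over $\mathbb N$ and there are three kinds of atoms:

- linear equations $\vec a\cdot\vec x=b$, with integer coefficients written in binary;
- exponential equations $x=2^y$;
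- regular atoms $R(x_1,\dots,x_k)$, which occur only unnegated.

Here $R$ is a language over $\{0,1\}^k$ given by a finite automaton. It is written most significant digit first and is closed under adding leading zeros. The atom holds if some word of $R$ is a binary expansion of $(x_1,\dots,x_k)$.

**Theorem 1.** *Satisfiability of existential formulas of generalised Semënov arithmetic is decidable in PSPACE, and hence in EXPSPACE. The problem is PSPACE-complete.*

Our algorithm only looks up the transition tables of regular atoms. Its space bound therefore also holds if, as in [6], these automata are measured by their numbers of states.

## 3 Reducing Semënov arithmetic to marked automata

An equation $x=2^y$ says that track $x$ contains a single 1, and that this 1 is at position $y$. An automaton can check the first statement. We express the second in terms of the distances between consecutive such positions.

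**Definition 2.** A *marked automaton* of dimension $d\ge1$ is an automaton over $\{0,1\}^k$ with distinguished tracks $x_1,\dots,x_d,z_1,\dots,z_d$ such that every accepted word satisfies $x_i=2^{p_i}$ for some $p_1\le\dots\le p_d$. These positions are the *markers* of the word. With $p_0=0$, *block* $i$ is the interval $[p_{i-1},p_i)$, and $g_i=p_i-p_{i-1}$ is its length. An accepting run is *exact* if $g_i=z_i$ for all $1\le i\le d$.

**Lemma 3.** *Given an existential formula $\Phi$, one can non-deterministically compute in polynomial time a description of a marked automaton, such that $\Phi$ is satisfiable if and only if some outcome has an exact run. Its states are bit strings of polynomial length, and its initial states, final states and transitions can be recognised in polynomial time.*

*Proof.* Push negations to the atoms. Using fresh variables $u$, replace $x\ne2^y$ by $u=2^y\wedge u\ne x$, and replace a linear disequation $t\ne t'$ by $t+u+1=t'\vee t'+u+1=t$. Guess one side of every disjunction. This leaves
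$$\psi\wedge\bigwedge_{i=1}^d x_i=2^{y_i},$$
where $\psi$ is a conjunction of linear equations and regular atoms. An exponential equation on fresh variables ensures $d\ge1$.

Guess the order of the exponents, and renumber so that it is $y_1\le\dots\le y_d$. With fresh variables $z_i$ and $u_i$, add to $\psi$ the atoms $(0^*10^*)(x_i)$ for all $i$, and the equations
$$z_1=y_1,\qquad y_{i-1}+z_i=y_i,\qquad x_{i-1}+u_i=x_i\qquad(1<i\le d).$$
Every solution of $\psi$ now has $x_i=2^{p_i}$ with $p_1\le\dots\le p_d$, and $y_i=z_1+\dots+z_i$. It satisfies the exponential equations if and only if $p_i-p_{i-1}=z_i$ for all $i$.

It remains to turn $\psi$ into an automaton. For a regular atom, reverse the given automaton. For $\vec a\cdot\vec x=b$, use the standard construction [3]. Its states are the integers $h$ with $|h|\le\max(|b|,\|\vec a\|_1)$, the state $b$ is initial, $0$ is final, and $h\xrightarrow{\vec e}h'$ whenever $h=\vec a\cdot\vec e+2h'$. By induction on $n$, a word of length $n$ encoding $\vec x$ leads from $b$ to $h$ exactly when $b=\vec a\cdot\vec x+2^nh$.

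The product of these automata accepts only encodings of solutions of $\psi$, and it accepts every sufficiently long encoding of each solution. It is the required marked automaton. ∎

Sections 4 and 5 establish the following.

**Proposition 4.** *Given tests for the initial states, final states and transitions of a marked automaton with $N\ge2$ states, $k$ tracks and dimension $d$, the existence of an exact run can be decided non-deterministically in space polynomial in $k$, $d$ and $\log N$.*

Theorem 1 follows. Lemma 3 and Proposition 4 give a non-deterministic polynomial-space algorithm, and NPSPACE = PSPACE by Savitch's theorem [8]. The lower bound was noted in [6]. Deciding whether the languages $L_1,\dots,L_r\subseteq\{0,1\}^*$ of given deterministic automata have a common word is PSPACE-hard [7], and they have one if and only if $\bigwedge_j(0^*1L_j)(x)$ is satisfiable.

## 4 Certificates for exact runs

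From now on, fix a marked automaton with $N\ge2$ states and dimension $d$.

### 4.1 Key observations

In an exact run, the numbers $z_1,\dots,z_i$ are at most $p_i$, so they have only about $\log p_i$ digits. If block $i$ is long, then near its end there is a loop lying beyond all of these digits. Repeating this loop lengthens block $i$ without changing $z_1,\dots,z_i$. This suggests shortening the long blocks, and later restoring exactness one block at a time, from the first to the last.

Pumping block $i$ may change $z_j$ for $j>i$. It can only increase $z_j$, which is harmless as long as the deficit $z_j-g_j$ remains a multiple of the length of the loop in block $j$. A chain of moduli ensures this.

### 4.2 A chain of moduli

Let $\ell\ge1$, which will be a common multiple of the loop lengths, and put
$$r_t=1+2^\ell+\dots+2^{(t-1)\ell}.$$

**Lemma 5.** *There are positive integers $m_1,\dots,m_d$, computable in space polynomial in $d$ and $\log\ell$, such that*

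1. *$\ell=m_d\mid m_{d-1}\mid\dots\mid m_1$ and $m_1\le\ell^d$;*
2. *if $i<d$ and $m_i\mid t\ell$, then $\mathrm{odd}(m_{i+1})\mid r_t$.*

*Proof.* For $m\ge1$, the map $v\mapsto2^\ell v+1$ permutes the residues modulo $\mathrm{odd}(m)$, and its $t$-th iterate sends $0$ to $r_t$. Let $\kappa(m)\le m$ be the length of its cycle through $0$. Then
$$\mathrm{odd}(m)\mid r_t\iff\kappa(m)\mid t.$$
Taking $t=\kappa(m')$ shows that $m\mid m'$ implies $\kappa(m)\mid\kappa(m')$.

Put $m_d=\ell$ and $m_i=\ell\,\kappa(m_{i+1})$ for $i<d$. This gives (2) and $m_1\le\ell^d$. Moreover $m_d\mid m_{d-1}$, and $m_{i+1}\mid m_i$ implies $m_i=\ell\,\kappa(m_{i+1})\mid\ell\,\kappa(m_i)=m_{i-1}$. Each value of $\kappa$ is computed by walking around the cycle. ∎

### 4.3 Short certificates

Let $K=N(2N^{d^2})^{d+1}$, and let $s$ be the least positive integer with
$$2^s\ge s+N+K.$$
Then $s=O(d^3\log N)$. For every $\ell\le N^d$, the moduli of Lemma 5 satisfy $m_i\le N^{d^2}\le2^s$.

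**Definition 6.** Let $1\le\ell\le N^d$. An accepting run is an *$\ell$-certificate* if, for every $1\le i\le d$:

- **(a)** $z_i-g_i$ is a non-negative multiple of $m_i$; and
- **(b)** block $i$ is rigid or elastic.

Block $i$ is *rigid* if $g_i=z_i<2^s$. It is *elastic* if there is a loop $[a,b)$ such that $p_{i-1}+s\le a<b\le p_i$, the length $b-a$ divides $\ell$, and the tracks $z_1,\dots,z_i$ have no 1 from position $a$ onwards.

A certificate is *short* if $g_i\le2^s$ for all $i$ and its length is at most $p_d+N$.

**Theorem 7.** *There is an exact run if and only if there is a short $\ell$-certificate for some $\ell\le N^d$.*

Before proving this, we derive the algorithm from it.

*Proof of Proposition 4.* Guess $\ell$ and compute the moduli. Guess the markers and the length of a short certificate, which blocks are elastic, and the endpoints $a,b$ of a loop for each of those. Check the numerical conditions on these guesses.

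Now guess the run one transition at a time. Check that it is accepting, that the markers are where they were guessed to be, and that each guessed loop has $q_a=q_b$ and the required zeros. This needs only the current position, letter and state, and the at most $d$ states $q_a$.

For the part of each $z_i$ read so far, also maintain its residue modulo $m_i$ and its minimum with $2^s$. Since $g_i\le2^s$, the final values determine whether (a) holds and whether block $i$ is rigid. Altogether we store one letter and $O(d)$ numbers of $O(s)$ bits. ∎

## 5 Correctness of the certificates

We prove the two directions of Theorem 7 in turn.

### 5.1 Certificates imply exact runs

**Proposition 8.** *If there is an $\ell$-certificate, then there is an exact run.*

*Proof.* Take an $\ell$-certificate that is not exact, and let $i$ be least with $z_i>g_i$. We construct an $\ell$-certificate with $z_j=g_j$ for all $j\le i$. At most $d$ such steps produce an exact run.

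Block $i$ is not rigid, so it has a loop $[a,b)$ as in Definition 6. By (a) and Lemma 5(1), we have $z_i-g_i=t\ell$ for some $t$ with $m_i\mid t\ell$. Let $u$ be the word of length $\ell$ obtained by repeating the label of the loop, and insert $u^t$ at position $a$. The run remains accepting. As $p_{i-1}<a<b\le p_i$, the loop contains no marker. Hence $g_i$ grows by $t\ell$ and all other block lengths stay the same.

Consider a track $z_j$. Let $\beta$ be the number that it encodes on $u$, and let $\gamma=\lfloor z_j/2^a\rfloor$ before the insertion. The insertion keeps the lowest $a$ digits and replaces $\gamma$ by $\beta r_t+2^{t\ell}\gamma$. Since $2^{t\ell}-1=(2^\ell-1)r_t$, the value $z_j$ grows by
$$2^a\,r_t\,\bigl(\beta+(2^\ell-1)\gamma\bigr).\tag{$*$}$$

If $z_j<2^a$, then $\beta=\gamma=0$ and $z_j$ is unchanged. This applies to all $j\le i$ by the choice of the loop, and to all rigid blocks $j$ because $a\ge s$. Thus $z_j=g_j$ now holds for all $j\le i$, and rigid blocks stay rigid.

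For $j>i$, the number $(*)$ is a non-negative multiple of $m_{i+1}$. Indeed, $\mathrm{odd}(m_{i+1})$ divides $r_t$ by Lemma 5(2), and the largest power of two dividing $m_{i+1}$ divides $2^a$ because $m_{i+1}\le2^s\le2^a$. Since $m_j\mid m_{i+1}$, condition (a) is preserved.

Finally, every elastic block $j$ stays elastic. If $j\le i$, the same interval is still a loop and $z_1,\dots,z_j$ are unchanged. If $j>i$, the block and everything after it have merely been shifted. ∎

### 5.2 Exact runs yield short certificates

**Proposition 9.** *If there is an exact run, then there is a short $\ell$-certificate for some $\ell\le N^d$.*

*Proof.* Take an exact run. Every $z_j$ satisfies $z_j\le p_d<2^{p_d}$, so no track $x_j$ or $z_j$ has a 1 after position $p_d$. Deleting loops after $p_d$ therefore preserves exactness, and we may assume that the run has length at most $p_d+N$.

*Choosing the loops.* Call an index $i$ *large* if $z_i\ge2^s$ in this run. For each large $i$, choose a loop within the last $N$ positions of block $i$. Let $\ell\le N^d$ be the product of the lengths of the chosen loops, and put $m=m_1$.

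The loop chosen for $i$ starts at some $a\ge p_i-N\ge p_{i-1}+s$. The inequality $p<2^{p-N}$ holds for $p=2^s$, since $2^s-N>s$, and hence for all $p\ge2^s$. So $z_1+\dots+z_i=p_i<2^a$, and block $i$ is elastic. The run thus satisfies the following invariant for every $j$:

- **(i)** $z_j\equiv g_j\pmod m$;
- **(ii)** if $j$ is not large, then block $j$ is rigid;
- **(iii)** if $j$ is large, then $z_j\ge2^s$, and block $j$ is elastic by a loop within its last $N$ positions.

*Shortening a block.* Suppose that a run satisfies the invariant and has $g_i>2^s$. To each $c$ with $p_{i-1}+s\le c\le p_i-N$, assign a *signature* consisting of

- the state $q_c$ and the residue of $c$ modulo $m$;
- for each $j$, the residue of $\lfloor z_j/2^c\rfloor$ modulo $m$, and whether $\lfloor z_j/2^c\rfloor=0$.

There are at most $Nm(2m)^d\le K$ signatures, and $g_i-s-N+1>K$ values of $c$. So two values $c<c'$ have the same signature. Delete the loop $[c,c')$.

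This loop contains no marker. Hence $g_i$ drops by $c'-c$, a multiple of $m$, and all other block lengths stay the same. Each $z_j$ keeps its lowest $c$ digits, while its upper part $\lfloor z_j/2^c\rfloor$ is replaced by $\lfloor z_j/2^{c'}\rfloor$. These two numbers are congruent modulo $m$, so (i) is preserved.

Moreover, either both numbers are zero and $z_j$ is unchanged, or both are non-zero and $z_j\ge2^c\ge2^s$ before and after the deletion. This preserves (ii) and the inequality in (iii). The deletion spares the first $s$ and the last $N$ positions of block $i$, spares all other blocks, and creates no new 1. So the rest of (iii) is preserved as well.

Repeat this step until $g_i\le2^s$ for all $i$. The part of the run after the last marker is never touched. In the final run, (b) holds by (ii) and (iii). Every large $i$ has $g_i\le2^s\le z_i$, and every other $i$ has $g_i=z_i$. Together with (i) and $m_i\mid m$, this gives (a). The run is a short $\ell$-certificate. ∎

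This proves Theorem 7, and with it Proposition 4 and Theorem 1.

## 6 An application to string constraints

Consider existential formulas with variables for binary strings and for natural numbers. The atoms are equalities between string variables, memberships in regular languages given by deterministic automata, and linear constraints over number variables, lengths of strings and binary values of strings. Decidability of this theory was left open in [2] and established, with an EXPSPACE bound, in [6].

**Corollary 10.** *Satisfiability of such formulas is PSPACE-complete.*

*Proof.* As in [6], represent a string $w$ by the number $v_w$ with binary expansion $1w$. For each string variable $w$, introduce number variables subject to
$$e_w=2^{l_w},\qquad n_w<e_w,\qquad v_w=e_w+n_w.$$
The solutions correspond bijectively to strings, with $l_w$ the length and $n_w$ the value of the string. Translate $w=w'$ to $v_w=v_{w'}$, and $w\in L$ to $(0^*1L)(v_w)$. Negated memberships are handled by complementing the automaton, and inequalities by slack variables. This is a polynomial-time reduction to the problem of Theorem 1. Hardness follows again from [7]. ∎

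## 7 Conclusion

We have shown that existential generalised Semënov arithmetic is PSPACE-complete. This reproves the main theorem of [6] and closes the gap between the bounds given there. Although solutions can be of non-elementary size, every satisfiable formula has a certificate of exponential length, from which a solution is recovered by repeating at most one loop per exponential equation.

The proof relies on each exponent occupying only logarithmically many digits below the marker that it determines. It would be interesting to know which other fast-growing functions can be combined with regular predicates in this way.
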